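\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\daimon}{\maltese}
\newcommand{\Dai}{\mathfrak{Dai}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\chr}{\mathfrak{c}}
\newcommand{\view}[1]{\ulcorner #1\urcorner}
\newcommand{\views}[1]{\ulcorner\!\!\ulcorner #1\urcorner\!\!\urcorner}
\newcommand{\dual}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\npath}[2]{\langle #1\leftarrow #2\rangle}

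\title[Incarnation and saturated cliques]{Incarnation in Ludics and saturated cliques of paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Ludics a type is a behaviour, the set of all designs that pass some family of tests, and the incarnation of a behaviour consists of its minimal designs. Fouquer\'e and Quatrini showed that the incarnation of the orthogonal of a set $E$ of designs is given by those maximal cliques of visitable paths that meet two conditions, saturation and finite-stability. Two rounds of this construction yield the incarnation of the behaviour generated by $E$. We give a short proof of their theorem, starting from the definitions of designs and of normalization. It rests on two facts: interaction is deterministic, and a test may give up whenever it has the turn. No preliminary theory of paths is needed. The proof also shows that maximality can be dropped from the hypotheses, and it applies to sets of nets, as the second round requires.
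\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ludics: designs and their tests}
Girard's Ludics~\cite{Gir01} replaces proofs by untyped trees of actions, called \emph{designs}. A design is tested by normalizing it against a \emph{net}, which supplies one design for each address of its base. The two are \emph{orthogonal} if normalization reaches a special action, the daimon. Types are recovered as \emph{behaviours}, the sets equal to their biorthogonal. A design of a behaviour may have branches that no test ever reaches. Removing them gives a minimal design of the behaviour, and these minimal designs form its \emph{incarnation}.

\subsection{Ludics and innocent strategies}
A design can be read as an innocent strategy in the sense of Hyland and Ong~\cite{HO00} and Nickau~\cite{Nic94}: its next action depends only on a subsequence of the past, the \emph{view}. This reading was worked out by Faggian and Hyland~\cite{FH02} from Girard's notion of dispute; see~\cite{Cur05,CH07} for related abstract machines. We use the following dictionary.
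\begin{itemize}
\item A net is a partial function from views to actions.
\item Normalization lets two such functions answer each other in turn.
\item Two nets are orthogonal when one of the answers is the daimon.
\end{itemize}

\subsection{Incarnation: known results}
Let $E$ be a set of designs on one base. A sequence of actions is a \emph{visitable path} if it is the trace left in a design of $E$ by a test from $E^\perp$. Fouquer\'e and Quatrini~\cite[Propositions~5.15--5.17]{FQ13} proved that the incarnation $|E^\perp|$ consists of the nets generated by certain maximal cliques of duals of visitable paths. They deduced a procedure that produces $|E^{\perp\perp}|$ from $E$ without listing $E^\perp$ or $E^{\perp\perp}$. Sironi~\cite{Sir14} used their result to interpret type theory. Visitable paths were studied further in~\cite{FQ18}, and were adapted to computational Ludics by Pavaux~\cite{Pav17}. The proof in~\cite{FQ13} is the only one we know of.

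That proof first axiomatizes paths, and shows that their views are chronicles and that coherent paths generate nets. It then shows that the net generated by a suitable clique lies in $E^\perp$. This step uses a stability property of visitable paths, an auxiliary net, and a separate argument from maximality to start the interaction in each polarity. Minimality of the net and, in the converse, maximality of the clique are derived by contradiction from a result on anticliques.

\subsection{Our contribution}
We prove the same characterization (Theorem~\ref{thm:main}) and the same procedure (Proposition~\ref{prop:procedure}), with three simplifications.

First, we never have to decide whether an arbitrary sequence is a path. Each sequence in the proof comes with a net that follows it, and its views inherit their properties from that net. So the axiomatic theory of paths is not needed.

Second, one lemma handles every step of the interaction, including the first, in both polarities. It says that along a visitable path a design of $E$ always has an answer, and that the result is again visitable (Lemma~\ref{lem:progress}). Its proof cuts one branch of an existing test. Orthogonality then takes a few lines and makes no use of maximality.

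Third, minimality of the net and maximality of the clique are both read off from the uniqueness of the path shared by two orthogonal nets. No anticliques are needed.

The statement becomes slightly stronger as a result. Any non-empty clique meeting the two conditions gives an element of $|E^\perp|$, and each element comes from exactly one maximal such clique. Moreover $E$ may be a set of nets. This is the case met in the second round of the procedure, whereas the propositions of~\cite{FQ13} are stated for sets of designs.

Several ingredients are not ours. The description of normalization by a shared path (Proposition~\ref{prop:det}) is known~\cite{FH02,FQ13}. Cutting a branch with a daimon is an instance of Girard's ordering of designs~\cite{Gir01}, and appears as daimon closure in~\cite{FQ13}. We also take from~\cite{FQ13} the two conditions on cliques, the clique attached to a test, the idea of considering a longest prefix followed by a given design, and the test for visitability by completion. Everything we use beyond Girard's definitions is proved below.

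The paper has the following plan.
\begin{itemize}
\item Section~\ref{sec:basic} fixes the definitions of nets and of interaction.
\item Section~\ref{sec:plays} reads a net as a function that answers views.
\item Section~\ref{sec:visitable} proves the two facts on which the argument rests, and the test for visitability.
\item Section~\ref{sec:incarnation} characterizes the incarnation of an orthogonal and derives the procedure.
\end{itemize}

\section{Basic notions of Ludics}\label{sec:basic}

The notions of this section are those of~\cite{Gir01}, arranged so that a design and the nets that test it are treated alike.

\subsection{Nets as sets of chronicles}

\begin{defi}[Locus, Action]
Finite sequences of integers are called \textbf{loci}. Two loci are \emph{disjoint} if neither is a prefix of the other. A \textbf{proper action} is a triple $(\pm,\xi,I)$ made of a polarity, a locus $\xi$ called its \emph{focus}, and a finite set $I$ of integers. It \emph{creates} the loci $\xi.i$ for $i\in I$, and \emph{justifies} the actions of opposite polarity focused on them. There is one more action, the \textbf{daimon} $\daimon$, which is positive and has no focus.
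\end{defi}

\noindent\textsc{Notation:} We write $\kappa^+$ or $\kappa^-$ to show the polarity of an action, and $\epsilon$ for the empty sequence. If $w$ is a sequence of proper actions, $\ov w$ is obtained by reversing all its polarities.

\begin{defi}[Base, Side]
A \textbf{base} is a sequent $\Gamma\vdash\Delta$ of finitely many pairwise disjoint loci, with at most one in $\Gamma$. It is \emph{positive} if $\Gamma$ is empty. Otherwise it is \emph{negative}, and the locus in $\Gamma$ is its \emph{handle}.

We fix a base $\Gamma\vdash\Delta$ throughout. It determines two opposite \textbf{sides}. One consists of this base alone. The other consists of the bases ${}\vdash\xi$ for $\xi\in\Gamma$ and $\sigma\vdash{}$ for $\sigma\in\Delta$. Exactly one side contains a positive base; we call that side positive and the other negative.
\end{defi}

\begin{defi}[Chronicle]
A \textbf{chronicle} on a base is a non-empty finite sequence of actions, with alternating polarities and distinct foci, in which $\daimon$ can only come last, and such that:
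\begin{itemize}
\item the first action has the polarity of the base, and is focused on the handle if it is negative;
\item every other negative action is justified by the action just before it;
\item every proper positive action is justified by an earlier action or focused on a locus in the right part of the base.
\end{itemize}
\end{defi}

In the chronicles of a given side, the focus of an action determines its polarity. Indeed the polarity is prescribed for the loci of the base, and it changes each time an integer is appended.

\begin{defi}[Net, Design]
A \textbf{net} on a side is a set $\X$ of chronicles, each on one of the bases of that side, with the following properties ($\chr$ may be empty).
\begin{itemize}
\item \emph{Forest:} $\X$ is closed under non-empty prefixes.
\item \emph{Comparability:} if $\chr\kappa_1^+$ and $\chr\kappa_2^+$ are in $\X$, then $\kappa_1^+=\kappa_2^+$.
\item \emph{Propagation:} if $\chr(-,\xi_1,I_1)w_1\kappa_1$ and $\chr(-,\xi_2,I_2)w_2\kappa_2$ are in $\X$ and $\xi_1\neq\xi_2$, then $\kappa_1$ and $\kappa_2$ do not share a focus.
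\item \emph{Positivity:} every chronicle of $\X$ that ends with a negative action has a strict extension in $\X$.
\item \emph{Totality:} if the side is positive, some chronicle of $\X$ begins with a positive action.
\end{itemize}
A \textbf{design} is a net on a single base.
\end{defi}

Sorting chronicles by their first action identifies a net with a family of designs, one on each base of its side. This is the usual presentation.

\subsection{Interaction and orthogonality}

Let $\chr$ be empty or a chronicle of $\X$. The non-empty sequences $d$ with $\chr d\in\X$ split into the \emph{subdesigns of $\X$ above $\chr$}. Those that begin with a positive action, if any, form a positive design. Those that begin with a negative action focused on $\sigma$ form a design of handle $\sigma$, which may be empty.

\begin{defi}[Interaction]
Let $\D$ and $\R$ be nets on opposite sides. \textbf{Normalization} acts on a finite family of designs, at first those of $\D$ and $\R$. Exactly one of them, the \emph{main} design, is positive. Let $\kappa$ be its first action.
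\begin{itemize}
\item If $\kappa=\daimon$, normalization \emph{converges}.
\item If $\kappa=(+,\xi,I)$, let $\N$ be the design of handle $\xi$ in the family. If $\ov\kappa\notin\N$, normalization \emph{fails}. Otherwise $\kappa$ and $\ov\kappa$ are \emph{visited}. The main design is replaced by its subdesigns above $\kappa$, with handles $\xi.i$ for $i\in I$. The design $\N$ is replaced by its subdesign above $\ov\kappa$, which becomes the main one. Designs no longer connected to it by cuts are discarded, and the process is repeated.
\end{itemize}
If normalization converges we write $\D\perp\R$. The \textbf{normalization path} $\npath\D\R$ then lists the visited actions of $\D$, followed by the final daimon if that daimon comes from $\D$.
\end{defi}

\begin{defi}[Orthogonal, Behaviour]
Let $E$ be a set of nets on one side. Its \textbf{orthogonal} $E^\perp$ is the set of nets $\R$ on the opposite side with $\D\perp\R$ for all $\D\in E$. The \textbf{behaviour} generated by $E$ is $E^{\perp\perp}$.
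\end{defi}

\section{Nets and the plays they follow}\label{sec:plays}

We impose no condition of justification or visibility on sequences of actions. We only say what it means for a net to follow one.

\begin{defi}[Position, Play]
A \textbf{position} on a side is a finite sequence of proper actions, with alternating polarities and distinct foci, whose first action (if any) has the polarity of the side. The side, or a net on it, \emph{has the turn} at a position $w$ if $w$ ends with a negative action, or if $w=\epsilon$ and the side is positive. A \textbf{play} $p$, with \textbf{dual} $\dual p$, is either
\begin{itemize}
\item $p=w\daimon$, where the side has the turn at the position $w$; then $\dual p=\ov w$; or
\item $p=w$, where it does not have the turn at the position $w$; then $\dual p=\ov w\daimon$.
\end{itemize}
\end{defi}

If $w$ is a position on one side, then $\ov w$ is a position on the other, and exactly one of the two sides has the turn. So duality is an involution exchanging the plays of the two sides.

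\begin{defi}[View]
The \textbf{view} of a position or a play is given by
\[
\view\epsilon=\epsilon,\qquad \view{w\kappa^+}=\view w\kappa^+,\qquad \view{w\kappa^-}=\view{u}\kappa^-,
\]
where $u$ is the prefix of $w$ ending with the action that justifies $\kappa^-$, and $u=\epsilon$ if there is none. We write $\views w$ for the set of views of the non-empty prefixes of $w$. For a set $C$ of plays, $\views C=\bigcup_{p\in C}\views p$ and $\dual C=\{\dual p : p\in C\}$.
\end{defi}

Deleting the last action of $\view w$ leaves the view of a shorter prefix of $w$. Hence $\views w$ is closed under non-empty prefixes.

\begin{defi}[Answer, Path]
Let $\X$ be a net that has the turn at $w$. The \textbf{answer} of $\X$ at $w$ is the action $\kappa^+$ with $\view w\kappa^+\in\X$, if there is one. It is unique by Comparability. A net \textbf{follows} a position or a play if, for each of its prefixes $w\kappa^+$, the action $\kappa^+$ is the answer of the net at $w$. A \textbf{path of} $\X$ is a play that $\X$ follows.
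\end{defi}

Note that a net following $w$ follows every position $w\kappa^-$, although it may have no answer there.

\begin{lem}\label{lem:nets}
Fix a side.
\begin{enumerate}
\item A play $p$ is a path of a net $\X$ iff $\views p\subseteq\X$, and in that case $\views p$ is a net.
\item The union of a non-empty family of nets is a net, provided that the union of any two of them is a net. This holds in particular if they are all included in one net.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a play, every negative action is followed by a positive one. This gives the equivalence, as well as Positivity for $\views p$. Forest was noted above. Totality holds because a play on the positive side begins with a positive action. Comparability and Propagation are inherited from $\X$.

(2) Forest, Positivity and Totality pass to non-empty unions. The other two properties involve only two chronicles at a time.
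\end{proof}

\begin{defi}[Coherence]
Let $p$ and $q$ be paths of two nets on the same side. They are \textbf{coherent} if $\views p\cup\views q$ is a net. A \textbf{clique} is a set of pairwise coherent paths.
\end{defi}

\begin{rem}
These notions agree with those of~\cite{FQ13}. The paths of $\X$ are what is called there the positive paths of $\X$, the empty path being allowed on the negative side. Indeed the axioms Justification and Negative jump of~\cite[Definition~3.2]{FQ13} hold as soon as all views are chronicles, and the other axioms hold for every play. For coherence we use the form given in~\cite{FQ18}. Only Comparability and Propagation can fail for $\views p\cup\views q$. Written out in terms of prefixes of $p$ and $q$, the former gives the first two clauses of~\cite[Definition~3.5]{FQ13}, and the latter gives the third.
\end{rem}

\section{Normalization and visitable paths}\label{sec:visitable}

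The first of our two facts is determinism.

\begin{defi}[Common position]
Let $\D$ and $\R$ be nets on opposite sides. A position $w$ is \textbf{common} to $\D$ and $\R$ if $\D$ follows $w$ and $\R$ follows $\ov w$.
\end{defi}

\begin{prop}\label{prop:det}
Let $\D$ and $\R$ be nets on opposite sides.
\begin{enumerate}
\item Their common positions form a chain for the prefix order.
\item $\D\perp\R$ iff $\D$ has a path $p$ such that $\dual p$ is a path of $\R$. Such a $p$ is unique: it is $\npath\D\R$, and every common position is a prefix of it.
\end{enumerate}
\end{prop}

\begin{proof}
The set of common positions is closed under prefixes. At each of them one net has the turn, and its answer dictates the only possible next action. This proves (1). To give a path $p$ as in (2) is to give a common position $w$ at which this answer is $\daimon$: we have $p=w\daimon$ if $\D$ has the turn, and $p=w$ otherwise. Such a $w$ has no common strict extension, so it is the greatest element of the chain.

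It remains to check that normalization walks along the chain. At a given stage, let $w_\D$ and $w_\R$ list the actions visited in $\D$ and in $\R$. We maintain the following invariant, which is clear at the start.
\begin{itemize}
\item[(a)] $w_\D$ is a common position and $w_\R=\ov{w_\D}$.
\item[(b)] The main design is the positive subdesign above $\view{w_\X}$ of the net $\X$ that has the turn.
\item[(c)] A design of handle $\sigma$ is a subdesign above $\view u$ of one of the two nets $\Z$, where $u$ is the prefix of $w_\Z$ ending with the action that creates $\sigma$ (and $u=\epsilon$ if $\sigma$ is in the base).
\end{itemize}
By (b), the first action $\kappa$ of the main design is the answer of $\X$ at $w_\X$. Suppose $\kappa=(+,\xi,I)$. No visited action has focus $\xi$, because the handles are pairwise disjoint and each step replaces one of them by some of its strict extensions. So $\kappa$ yields the next common position. Since foci determine polarities on each side, the design of handle $\xi$ comes from the other net $\Y$. By (c) and the definition of views, it contains $\ov\kappa$ iff $\view{w_\Y\ov\kappa}\in\Y$. By Positivity, this means that $\Y$ has an answer at $w_\Y\ov\kappa$. If it has none, normalization fails and the chain ends without a daimon. If it has one, the step produces designs above $\view{w_\X\kappa}$ and $\view{w_\Y\ov\kappa}$, and the invariant holds again. Thus normalization converges iff the answer at some common position is $\daimon$, and then $\npath\D\R=p$.
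\end{proof}

In particular $\npath\R\D$ is the dual of $\npath\D\R$, and orthogonality is preserved when a net is enlarged.

\begin{exa}\label{exa:dai}
On the positive side let $\Dai=\{\daimon\}$. On the negative side let $\Dai$ consist of all chronicles of the forms $\kappa^-$ and $\kappa^-\daimon$. In both cases $\Dai$ is a net that answers $\daimon$ at its first turn, so it is orthogonal to every net on the opposite side. Hence $E^\perp$ is never empty.
\end{exa}

From now on, $E$ is a \emph{non-empty} set of nets on one side, for instance a set of designs on one base.

\begin{defi}[Visitable path]
The set of \textbf{visitable paths} of $E$ is
\[
V_E=\{\npath\D\R : \D\in E,\ \R\in E^\perp\}.
\]
\end{defi}

The second fact is that a test remains a test when it is made to give up. We use it in the following form.

\begin{lem}\label{lem:progress}
Let the position $w$ be a prefix of a visitable path. If $\D\in E$ follows $w$ and has the turn, then $\D$ has an answer $\kappa$ at $w$, and $w\kappa\in V_E$.
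\end{lem}

\begin{proof}
By the hypothesis on $w$, some $\T\in E^\perp$ follows $\ov w$. So $w$ is common to $\D$ and $\T$, and the play $\npath\D\T$ begins with $w$. It must continue, with the answer $\kappa$ of $\D$. If $\kappa=\daimon$ we are done.

Otherwise $\chr=\view{\ov{w\kappa}}$ is a chronicle of $\T$ ending with the negative action $\ov\kappa$. Replace all its strict extensions in $\T$ by the single chronicle $\chr\daimon$. The result $\T'$ is again a net. Let $\D'\in E$ and $r=\npath\T{\D'}$. If no prefix of $r$ has view $\chr$, then $r$ is a path of $\T'$. Otherwise let $u$ be the shortest such prefix; then $u\daimon$ is a path of $\T'$, and its dual $\ov u$ is a path of $\D'$. In both cases $\D'\perp\T'$, so $\T'\in E^\perp$. For $\D'=\D$ we have $u=\ov{w\kappa}$, since $\ov\kappa$ occurs only once in $r$. Hence $w\kappa=\npath\D{\T'}\in V_E$.
\end{proof}

We close the section with the test of~\cite{FQ13} that finds $V_E$ without a search through $E^\perp$. It enters the final procedure, but not the proof of Theorem~\ref{thm:main}.

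\begin{defi}[Completion]
Let $\X$ be a set of sequences on a side. Its \textbf{completion} $\X^c$ is obtained by adding $\chr\kappa^-$ and $\chr\kappa^-\daimon$ for every chronicle $\chr\kappa^-\notin\X$ of that side such that $\chr$ is empty or in $\X$.
\end{defi}

If $\X$ is a net then so is $\X^c$. Only Propagation needs an argument. Two actions $\kappa_1,\kappa_2$ violating it have the same focus, hence the same polarity. If they are negative, the positive actions just before them also share a focus and violate it. So we may assume they are proper and positive, and then both chronicles are already in $\X$, which is impossible.

\begin{prop}\label{prop:test}
A path $p$ of a net $\D\in E$ is visitable iff $\views{\dual p}^c\in E^\perp$.
\end{prop}

\begin{proof}
Put $\X=\views{\dual p}$. If $\X^c\in E^\perp$, then $p=\npath\D{\X^c}$ by Proposition~\ref{prop:det}. Conversely, let $\dual p$ be a path of $\T\in E^\perp$, so that $\X$ is a net included in $\T$. Let $\D'\in E$ and $r=\npath\T{\D'}$. If $\X$ follows $r$, then $\D'\perp\X^c$. Otherwise let $u\kappa^+$ be the shortest prefix of $r$ that $\X$ does not follow. As $\X\subseteq\T$, the net $\X$ has no answer at $u$. By Totality and Positivity, $\view u$ is a chronicle $\chr\kappa^-$ of $\T$ outside $\X$, while $\chr$ is empty or in $\X$ because $\X$ follows $u$. So $u\daimon$ is a path of $\X^c$ and $\ov u$ is a path of $\D'$, and again $\D'\perp\X^c$.
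\end{proof}

\section{Incarnation by means of cliques}\label{sec:incarnation}

\subsection{Incarnation}

\begin{defi}[Incarnation]
For $\R\in E^\perp$, let $C_\R=\{\npath\D\R : \D\in E\}$. The \textbf{incarnation} of $\R$ is $|\R|=\views{\dual{C_\R}}$, the part of $\R$ that is used against $E$. The incarnation of $E^\perp$ is $|E^\perp|=\{|\R| : \R\in E^\perp\}$.
\end{defi}

This is the definition of~\cite{FQ13}. The next proposition recovers Girard's, and shows that $|E^\perp|$ depends only on the set $E^\perp$.

\begin{prop}\label{prop:least}
For $\R\in E^\perp$, the set $|\R|$ is the least element of $E^\perp$ included in $\R$. Hence $|E^\perp|$ is the set of minimal elements of $E^\perp$, these are the $\R\in E^\perp$ with $\R=|\R|$, and $|E^\perp|^\perp=E^{\perp\perp}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nets}, $|\R|$ is a net included in $\R$. Let $\T\subseteq\R$ be a net and $\D\in E$. Paths of $\T$ are paths of $\R$, so by uniqueness in Proposition~\ref{prop:det}, $\D\perp\T$ iff $\npath\R\D$ is a path of $\T$. Thus $\T\in E^\perp$ iff $|\R|\subseteq\T$. For the last equality, $|E^\perp|$ is a subset of $E^\perp$, and a net orthogonal to $|\R|$ is orthogonal to $\R$.
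\end{proof}

\subsection{Computing the incarnation of an orthogonal}

\begin{defi}[Finite-stability, Saturation]
Let $C\subseteq V_E$.
\begin{itemize}
\item $C$ is \textbf{finite-stable} if there is no infinite strictly increasing sequence $(w_n)$ of prefixes of elements of $C$ such that $\bigcup_n\views{w_n}$ is included in an element of $E$.
\item $C$ is \textbf{saturated} if, whenever $w$ is a prefix of an element of $C$ and $w\kappa^+\in V_E$ with $\kappa^+\neq\daimon$, the path $w\kappa^+$ is also a prefix of an element of $C$.
\end{itemize}
\end{defi}

\begin{rem}
Two conventions are left implicit in~\cite{FQ13}.

Definition~5.14 there speaks of sequences of \emph{elements} of $C$, but the proofs apply it to prefixes, as we do. This reading is the necessary one. If $\dual C$ is a clique, Comparability prevents an element of $C$ from strictly extending another, so the literal condition would be void. Yet \cite[Example~5.13]{FQ13} shows that the condition cannot be omitted.

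Next, $E$ must be non-empty when its side is negative, since otherwise the only candidate $\views\emptyset$ violates Totality. (For an empty set on the positive side the characterization is trivial, the empty net being the only minimal test.) No behaviour is lost by assuming $E\neq\emptyset$, because $\emptyset$ and $\{\Dai\}$ have the same orthogonal.
\end{rem}

\begin{prop}\label{prop:suff}
Let $C\subseteq V_E$ be non-empty, finite-stable and saturated, and let $\dual C$ be a clique. Then $\R=\views{\dual C}$ belongs to $|E^\perp|$, and $C\subseteq C_\R$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nets}, $\R$ is a net and the elements of $\dual C$ are paths of $\R$. Let $\D\in E$, and consider the positions followed by $\D$ that are prefixes of elements of $C$. They are common to $\D$ and $\R$, so they form a chain. It contains $\epsilon$. It is finite by finite-stability, since its members ending with a positive action are paths of $\D$. Let $w$ be its greatest element, and let $p\in C$ extend $w$.
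\begin{itemize}
\item Suppose that $\R$ has the turn. A prefix $w\kappa^-$ of $p$ would be in the chain, so $p=w$. Thus $p$ is a path of $\D$ and $\dual p$ is a path of $\R$.
\item Suppose that $\D$ has the turn. By Lemma~\ref{lem:progress} it has an answer $\kappa$, and $w\kappa\in V_E$. If $\kappa$ were proper, saturation would put $w\kappa$ in the chain. Thus $w\daimon$ is a path of $\D$ and $\ov w$ is a path of $\R$.
\end{itemize}
In both cases $\D\perp\R$, so $\R\in E^\perp$. Finally, each $q\in C$ is a path of some $\D\in E$ and $\dual q$ is a path of $\R$, so $q=\npath\D\R$. Hence $C\subseteq C_\R$, which gives $\R\subseteq|\R|$ and therefore $\R=|\R|$.
\end{proof}

\begin{prop}\label{prop:nec}
For $\R\in E^\perp$, the set $C_\R$ is finite-stable and saturated, and $\dual{C_\R}$ is a maximal clique of $\dual{V_E}$.
\end{prop}

\begin{proof}
The elements of $\dual{C_\R}$ are paths of $\R$, so they form a clique. Let $p\in V_E$ be a path of $\D\in E$, and put $r=\npath\D\R$. If $\dual p$ is coherent with $\dual r$, then $\T=\views{\dual p}\cup\views{\dual r}$ is a net and $p=\npath\D\T=r\in C_\R$. So the clique is maximal.

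Let the position $w$ be a prefix of an element of $C_\R$, so that $\R$ follows $\ov w$. If $\D\in E$ follows $w$, then $w$ is a prefix of the finite sequence $\npath\D\R$. This gives finite-stability, as the terms of an infinite strictly increasing sequence contain no daimon. If $w\kappa^+\in V_E$ with $\kappa^+$ proper, then some $\D\in E$ follows $w\kappa^+$. Also $\R$ follows $\ov{w\kappa^+}$, whose last action is negative. So $w\kappa^+$ is a prefix of $\npath\D\R\in C_\R$. This gives saturation.
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ be a non-empty set of nets on one side. The following are equivalent.
\begin{enumerate}
\item $\R\in|E^\perp|$.
\item $\R=\views{\dual C}$ for some finite-stable and saturated $C\subseteq V_E$ such that $\dual C$ is a maximal clique of $\dual{V_E}$.
\item $\R=\views{\dual C}$ for some finite-stable and saturated $C\subseteq V_E$ such that $\dual C$ is a non-empty clique.
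\end{enumerate}
In \textup{(2)} the set $C$ is unique, and equal to $C_\R$.
\end{thm}

\begin{proof}
Under (1) we have $\R=|\R|=\views{\dual{C_\R}}$, so (2) follows from Proposition~\ref{prop:nec}. A maximal clique is non-empty, because $V_E\neq\emptyset$ by Example~\ref{exa:dai} and singletons are cliques. So (2) implies (3). Proposition~\ref{prop:suff} shows that (3) implies (1) and that $C\subseteq C_\R$. This inclusion is an equality when $\dual C$ is maximal.
\end{proof}

\begin{exa}
On the base $\xi\vdash{}$, let $a=(-,\xi,\{0\})$ and $b=(+,\xi.0,\emptyset)$, and let $E$ consist of the designs $\{a,a\daimon\}$ and $\{a,ab\}$. Then $V_E=\{\epsilon,a\daimon,ab\}$. The maximal cliques of $\dual{V_E}$ are $\{\daimon\}$ and $\{\ov a,\ov{ab}\daimon\}$. They give the two elements of $|E^\perp|$, namely $\Dai$ and $\{\ov a,\ov{ab},\ov{ab}\daimon\}$. The second is already obtained from the saturated set $\{ab\}$, whose dual is not maximal. The set $\{a\daimon\}$ is not saturated, and the design $\{\ov a\}$ that it generates fails against $\{a,ab\}$.
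\end{exa}

\begin{prop}\label{prop:procedure}
Let $E$ be a non-empty set of designs on one base. The following steps produce $|E^{\perp\perp}|$.
\begin{enumerate}
\item Among the paths of the elements of $E$, keep those $p$ such that $\views{\dual p}$ consists of chronicles and such that, for every prefix $w\kappa^-$ of $p$ and every $\D\in E$, $\views w\subseteq\D$ implies $\views{w\kappa^-}\subseteq\D$.
\item Among these, keep those for which $\views{\dual p}^c$ is a net orthogonal to each element of $E$. The result is $V_E$.
\item Form the set $F$ of all $\views{\dual C}$, where $\dual C$ is a maximal clique of $\dual{V_E}$ and $C$ is finite-stable and saturated. Then $F=|E^\perp|$.
\item Apply steps \textup{(1)} and \textup{(2)} to $F$. The result is $V_F$.
\item Apply step \textup{(3)} to $F$. The result is $|E^{\perp\perp}|$.
\end{enumerate}
\end{prop}

\begin{proof}
Step (1) discards no visitable path $p$. Indeed $\dual p$ is a path of a net. Moreover, if $\views w\subseteq\D$ then $\D$ follows $w\kappa^-$ and has an answer there by Lemma~\ref{lem:progress}, so $\view{w\kappa^-}\in\D$. Step (2) is Proposition~\ref{prop:test}, and step (3) is Theorem~\ref{thm:main}. Now $F$ is a non-empty set of nets on the opposite side, so the same results apply to it and yield $V_F$ and $|F^\perp|$. By Proposition~\ref{prop:least}, $F^\perp=E^{\perp\perp}$, and the incarnation of this set is the set of its minimal elements.
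\end{proof}

\section{Conclusion}

The interaction of a design of $E$ with the net generated by a clique can go wrong in three ways, and each is excluded by one hypothesis. The design always has an answer because the paths are visitable. The net always has an answer because the set of paths is saturated. The exchange stops because that set is finite-stable. Maximality plays no part in this; it only selects one clique among those that generate the same net.

Apart from making justifiers unique, linearity of plays is used once, at the end of Lemma~\ref{lem:progress}, to ensure that the view at which the test gives up has not occurred earlier. That is the step to reconsider if one wants a similar description of incarnation in Ludics with repetitions~\cite{BF11}.

\begin{thebibliography}{99}

\bibitem{BF11}
M.~Basaldella and C.~Faggian.
Ludics with repetitions (exponentials, interactive types and completeness).
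\emph{Logical Methods in Computer Science}, 7(2), 2011. arXiv:1104.0504.

\bibitem{Cur05}
P.-L. Curien.
Introduction to linear logic and ludics, part II.
arXiv:cs/0501039, 2005.

\bibitem{CH07}
P.-L. Curien and H.~Herbelin.
Abstract machines for dialogue games.
arXiv:0706.2544, 2007.

\bibitem{FH02}
C.~Faggian and M.~Hyland.
Designs, disputes and strategies.
In \emph{Computer Science Logic (CSL 2002)}, LNCS 2471, pages 442--457. Springer, 2002.

\bibitem{FQ13}
C.~Fouquer\'e and M.~Quatrini.
Incarnation in Ludics and maximal cliques of paths.
\emph{Logical Methods in Computer Science}, 9(4:6):1--33, 2013. arXiv:1307.1028.
References are to the corrected version of March 2015.

\bibitem{FQ18}
C.~Fouquer\'e and M.~Quatrini.
Study of behaviours via visitable paths.
\emph{Logical Methods in Computer Science}, 14(2:7), 2018. arXiv:1403.3772.

\bibitem{Gir01}
J.-Y. Girard.
Locus Solum: from the rules of logic to the logic of rules.
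\emph{Mathematical Structures in Computer Science}, 11(3):301--506, 2001.

\bibitem{HO00}
J.~M.~E. Hyland and C.-H.~L. Ong.
On full abstraction for PCF: I, II, and III.
\emph{Information and Computation}, 163(2):285--408, 2000.

\bibitem{Nic94}
H.~Nickau.
Hereditarily sequential functionals.
In \emph{Logical Foundations of Computer Science (LFCS 1994)}, LNCS 813, pages 253--264. Springer, 1994.

\bibitem{Pav17}
A.~Pavaux.
Inductive and functional types in Ludics.
In \emph{Computer Science Logic (CSL 2017)}, LIPIcs 82, pages 34:1--34:20, 2017.

\bibitem{Sir14}
E.~Sironi.
Type theory in Ludics.
arXiv:1402.2511, 2014.

\end{thebibliography}

\end{document}
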